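\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\def\Ric{{\mathrm{Ric}}}
\def\eps{\varepsilon}
\newcommand{\pair}[1]{\left\langle#1\right\rangle}

\title[Rigidity of Critical Metrics with Finite Energy]{A Short Proof of the Rigidity of \\ Critical Metrics with Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, in every dimension $n\neq4$, a complete critical metric of $\mathfrak{S}^2=\int R_g^2\,dV_g$ with finite energy is scalar flat. For $n>4$ this is the theorem of Catino, Mastrolia and Monticelli, without their lower bound on the scalar curvature. The earlier proofs rest on a pointwise gradient estimate and on a bound for the decay of $R_g$. Ours needs neither: it consists of the Bochner formula for $\sqrt{|R_g|}$, the strong maximum principle and three integrations by parts. In a separate section we derive the $L^q$ versions of the theorem from the same formula.
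\end{abstract}

\maketitle

\begin{center}
{\bf AMS subject classification: 53C21, 53C24, 53C25}
\end{center}

\section{Introduction}

A basic question about a curvature functional is whether it has critical points other than its minima. We consider it for
$$
\mathfrak{S}^2=\int R_g^2\,dV_g .
$$
Here $g$ is a Riemannian metric on a connected smooth manifold $M^n$, $n\geq2$, without boundary, and $R_g$ and $\Ric_g$ are its scalar and Ricci curvatures. The metric is \emph{critical} if it is stationary under compactly supported variations. By \cite[Proposition 4.66]{besse}, this amounts to
\begin{equation}\label{eq}
R_g\,\Ric_g-\nabla^2R_g=\frac{3}{4(n-1)}R_g^2\,g ,
\end{equation}
whose trace is
\begin{equation}\label{eq1}
\Delta R_g=\frac{n-4}{4(n-1)}R_g^2 .
\end{equation}
We say that $g$ has \emph{finite energy} if $R_g\in L^2(M^n)$.

\medskip

Catino \cite{cat} showed that a complete critical metric with positive scalar curvature has constant scalar curvature. Catino, Mastrolia and Monticelli \cite[Theorem 1.5]{CMM1} then proved that, for $n>4$, a complete critical metric with finite energy and with $R_g$ bounded from below is scalar flat. Their proof uses the weighted Laplacian comparison theorem and the Omori--Yau maximum principle. The lower bound was removed by the same authors for $n\geq10$ \cite{CMM2}, and by Zhang for $5\leq n\leq9$ \cite{zhang}. Both papers pass to a conformal quasi-Einstein metric and prove that it is complete.

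The closest work to ours is the recent paper \cite{CMM3}, which treats all $n\geq5$ in the original metric. There the gradient of $|R_g|^{-1/2}$ is bounded by a weighted Bochner argument for the measure $|R_g|^q\,dV_g$, the bound is sharpened by a second cutoff test, and the conclusion is drawn from \eqref{eq1}. Thus all four proofs go through the pointwise estimate $|\nabla R_g|^2\leq C|R_g|^3$, which prevents $R_g$ from decaying faster than quadratically.

\medskip

Our purpose is to prove the theorem without any pointwise estimate. The argument covers dimension three \cite[Theorem 1.3]{CMM1} at the same time.

\begin{teo}\label{t-main}
In dimension $n\neq4$, every complete critical metric of $\mathfrak{S}^2$ with finite energy is scalar flat.
\end{teo}

Hyperbolic four-manifolds of finite volume show that $n=4$ must be excluded. The idea of the proof is to let the curvature supply its own cutoff function. Up to sign, $R_g$ is a positive solution $u$ of $-\Delta u=\beta u^2$, with $\beta>0$, and we want to show that $\int\Delta u=0$. We test this equation with $u/(u+\eps)$ times an ordinary cutoff. Since $u/(u+\eps)\leq u/\eps$, the errors due to the ordinary cutoff are controlled by the energy, so no information on volume growth is required. The one remaining term is controlled by an $L^2$ bound, which comes from integrating the Bochner formula for $\sqrt u$ once.

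\medskip

The paper \cite{CMM1} also considers other integrability conditions. For completeness we recover those results as well. Theorem \ref{t-main} does not depend on this part.

\begin{teo}\label{t-q}
A complete critical metric $(M^n,g)$ of $\mathfrak{S}^2$ is scalar flat in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$;
\item[(ii)] $n=3$ and $R_g\in L^q(M^3)$ for some $\frac12<q<\infty$;
\item[(iii)] $n\geq5$ and $R_g\in L^q(M^n)$ for some $\frac12<q\leq P_n:=\min\left\{\frac n2,\frac{7n-10}{2(n-4)}\right\}$.
\end{itemize}
\end{teo}

\begin{rem}
The statements above are known, and our contribution is in the proofs. Theorem \ref{t-q} contains Theorem 1.1 and Remarks 1.4 and 1.6 of \cite{CMM1}, including the explicit exponent found there (see Remark \ref{r-q}). The threshold $P_n$ is that of \cite{CMM3}, where it is shown to be optimal for $n=6$ and $n\geq10$. That paper also allows $0<q\leq\frac12$ and removes the integrability assumption for $n=3$. We do not reprove these two facts, and we do not consider the functionals involving $|\Ric_g|^2$ of \cite[Theorem 1.2]{CMM1}.
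\end{rem}

The sign argument in Lemma \ref{l-sign} is that of Yau \cite{yau}, used in the same way in \cite[Lemma 5.1]{CMM1}. The Bochner formula is applied to $\log|R_g|$ in \cite{cat, CMM1}, and integrating such a formula against powers of the solution is a classical device \cite{SSY, GS}. Lemma \ref{l-liouville} is a result of Keller--Osserman type, proved by the standard test function method \cite{MP}. The proof of Theorem \ref{t-q}(iii) does use a pointwise estimate. It has the same outline as the one in \cite{CMM3} (a rough bound, a sharp bound, the same treatment of the endpoint), but involves no weighted operator.

\medskip

Section \ref{sec2} contains the Bochner formula. Theorem \ref{t-main} is proved in Section \ref{sec3}, and Theorem \ref{t-q} in Section \ref{sec4}.

\section{Euler--Lagrange equations and a Bochner formula}\label{sec2}

Throughout, $(M^n,g)$ is a complete critical metric with $n\neq4$. We omit the subscript $g$ and the volume element, and write $\|\cdot\|$ for the norm of $L^2(M^n)$. Set $u=-R$ if $n>4$ and $u=R$ if $n<4$. Then \eqref{eq1} becomes
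\begin{equation}\label{equ}
-\Delta u=\beta u^2,\qquad \beta=\frac{|n-4|}{4(n-1)}>0 .
\end{equation}
Fix $O\in M^n$, and let $B_s$ be the geodesic ball of radius $s$ about $O$. We always use the cutoff
$$
\eta=\min\big\{1,\,(2-d(O,\cdot)/s)_+\big\}.
$$
It is Lipschitz, equals $1$ on $B_s$, vanishes outside $B_{2s}$ and satisfies $|\nabla\eta|\leq1/s$. By completeness it has compact support.

\begin{lemma}\label{l-bochner}
If $u>0$, then $\phi=\sqrt u$ satisfies
\begin{equation}\label{bochner}
\frac12\Delta|\nabla\phi|^2=|\nabla^2\phi|^2+\frac{3|\nabla\phi|^4}{u}+\gamma R\,|\nabla\phi|^2,
\qquad \gamma=\frac{3(n-2)}{8(n-1)}\in[0,1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla^2R/R=2\nabla^2\phi/\phi+2\,d\phi\otimes d\phi/\phi^2$. Hence \eqref{eq1} reads
\begin{equation}\label{eqphi}
\Delta\phi=-\frac{|\nabla\phi|^2}{\phi}+\frac{n-4}{8(n-1)}R\,\phi .
\end{equation}
Using \eqref{eq}, and differentiating \eqref{eqphi} with $R\phi=\pm\phi^3$, we find
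\begin{align*}
\Ric(\nabla\phi,\nabla\phi)&=\frac2\phi\nabla^2\phi(\nabla\phi,\nabla\phi)+\frac{2|\nabla\phi|^4}{u}+\frac{3}{4(n-1)}R|\nabla\phi|^2,\\
\pair{\nabla\Delta\phi,\nabla\phi}&=-\frac2\phi\nabla^2\phi(\nabla\phi,\nabla\phi)+\frac{|\nabla\phi|^4}{u}+\frac{3(n-4)}{8(n-1)}R|\nabla\phi|^2 .
\end{align*}
By the Bochner formula, $\frac12\Delta|\nabla\phi|^2-|\nabla^2\phi|^2$ is the sum of these two lines. The Hessian terms cancel, and \eqref{bochner} follows.
\end{proof}

\section{Finite energy}\label{sec3}

In this section $u\in L^2(M^n)$. Each of the three proofs below is one integration by parts.

\begin{lemma}\label{l-sign}
Either $u\equiv0$ or $u>0$ on $M^n$.
\end{lemma}

\begin{proof}
Let $v=\max\{-u,0\}$. Testing \eqref{equ} with $v\eta^2$ gives
$$
\beta\int v^3\eta^2=-\int\eta^2|\nabla v|^2-2\int v\eta\pair{\nabla v,\nabla\eta}\leq\int v^2|\nabla\eta|^2\leq\frac{\|u\|^2}{s^2}.
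$$
Letting $s\to\infty$ we get $u\geq0$. Since $u$ is superharmonic, the strong maximum principle gives the alternative.
\end{proof}

\begin{lemma}\label{l-key}
Assume $u>0$. For $s\geq8$ and $\eps=1/s$, the function
$$
Y=\frac{\eta^2|\nabla\phi|^2}{u+\eps}
$$
satisfies $\|Y\|\leq2\|u\|$.
\end{lemma}

\begin{proof}
For every Lipschitz function $\psi$ with compact support,
$$
\frac12\int\psi^2\Delta|\nabla\phi|^2=-2\int\psi\,\nabla^2\phi(\nabla\phi,\nabla\psi)\leq\int\psi^2|\nabla^2\phi|^2+\int|\nabla\phi|^2|\nabla\psi|^2 .
$$
Since $\gamma R\geq-u$, formula \eqref{bochner} therefore yields
\begin{equation}\label{stab}
3\int\frac{|\nabla\phi|^4}{u}\,\psi^2\leq\int u|\nabla\phi|^2\psi^2+\int|\nabla\phi|^2|\nabla\psi|^2 .
\end{equation}
Take $\psi=\eta^2\phi/(\phi^2+\eps)$. The left-hand side of \eqref{stab} is then $3\int Y^2$, and $u|\nabla\phi|^2\psi^2\leq uY$. The derivative of $t/(t^2+\eps)$ has absolute value at most $1/(t^2+\eps)$, so
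$$
|\nabla\psi|\leq\frac{\eta^2|\nabla\phi|+2\eta\phi/s}{u+\eps},
\qquad
|\nabla\phi|^2|\nabla\psi|^2\leq2Y^2+\frac{8}{\eps s^2}\,uY\leq2Y^2+uY .
$$
Hence $\int Y^2\leq2\int uY\leq2\|u\|\|Y\|$. As $Y$ is continuous with compact support, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $u\not\equiv0$, so that $u>0$ by Lemma \ref{l-sign}. Let $s$, $\eps$ and $Y$ be as in Lemma \ref{l-key}. We test \eqref{equ} with $\eta^2u/(u+\eps)$, and then use Young's inequality and $|\nabla u|^2=4u|\nabla\phi|^2$:
\begin{align*}
\beta\int\frac{u^3\eta^2}{u+\eps}
&=\int\frac{\eps\,\eta^2|\nabla u|^2}{(u+\eps)^2}+2\int\frac{u\,\eta\pair{\nabla u,\nabla\eta}}{u+\eps}\\
&\leq2\int\frac{\eps\,\eta^2|\nabla u|^2}{(u+\eps)^2}+\frac1\eps\int u^2|\nabla\eta|^2\\
&\leq8\int\frac{\eps u}{u+\eps}\,Y+\frac{\|u\|^2}{s}
\;\leq\;16\,\|u\|\,\big\|\min\{u,\eps\}\big\|+\frac{\|u\|^2}{s}.
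\end{align*}
Let $s\to\infty$, so that $\eps\to0$. By dominated convergence the first member tends to $\beta\|u\|^2>0$ and the last one tends to $0$. This is a contradiction.
\end{proof}

\section{Other integrability conditions}\label{sec4}

We now drop the assumption of finite energy and prove Theorem \ref{t-q}.

\subsection{Critical surfaces}

\begin{proof}[Proof of Theorem \ref{t-q}(i)]
For $n=2$, equation \eqref{eq} is $\nabla^2R=-\frac14R^2g$. The restriction $f$ of $R$ to a unit speed geodesic thus solves $f''=-\frac14f^2$ on the whole real line. If $f\not\equiv0$, then $f$ is concave and non-constant, so we may orient the geodesic so that $f(t)\to-\infty$ as $t\to+\infty$. Since $(f')^2+\frac16f^3$ is constant, we get $-f'\geq\frac13|f|^{3/2}$ for large $t$. This forces blow-up in finite time, which is impossible.
\end{proof}

\subsection{Dimension three}

The following lemma holds in any dimension, and serves for both of the remaining cases.

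\begin{lemma}\label{l-liouville}
Let $w$ and $\rho\geq0$ be continuous functions on $M^n$, with $\rho\in L^q(M^n)$ for some $\frac12<q<\infty$. If $w$ is smooth and satisfies $\rho\,\Delta w\geq w^3$ on $\Omega=\{w>0\}$, then $\Omega$ is empty.
\end{lemma}

\begin{proof}
Let $p=2q>1$ and $\delta>0$. The function $(w_+^{p-1}-\delta)_+\,\eta^{p+2}$ is Lipschitz with compact support in $\Omega$. Testing $\Delta w\geq w^3/\rho$ with it, we obtain
\begin{align*}
\int_\Omega(w^{p-1}-\delta)_+\frac{w^3}{\rho}\eta^{p+2}
&\leq\int_{\{w_+^{p-1}>\delta\}}\Big((p+2)w^{p-1}\eta^{p+1}|\nabla w||\nabla\eta|-(p-1)w^{p-2}\eta^{p+2}|\nabla w|^2\Big)\\
&\leq C\int_\Omega(w\eta)^p|\nabla\eta|^2,
\end{align*}
where $C=\frac{(p+2)^2}{4(p-1)}$. Letting $\delta\to0$, we see that $I=\int_\Omega(w\eta)^{p+2}/\rho$ is finite and, by H\"older's inequality,
$$
I\leq C\int_\Omega(w\eta)^p|\nabla\eta|^2\leq C\,I^{\frac{p}{p+2}}\Big(s^{-p-2}\int\rho^q\Big)^{\frac{2}{p+2}} .
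$$
Hence $I\to0$ as $s\to\infty$, which is possible only if $\Omega$ is empty.
\end{proof}

From now on $u\in L^q(M^n)$ with $q>\frac12$, and we assume by contradiction that $u\not\equiv0$. Lemma \ref{l-liouville} with $w=-u$ and $\rho=|u|/\beta$ gives $u\geq0$, and so $u>0$ by the strong maximum principle. Put $G=|\nabla\phi|$. Where $G>0$, formula \eqref{bochner} becomes
\begin{equation}\label{kato}
G\Delta G=\big(|\nabla^2\phi|^2-|\nabla G|^2\big)+\frac{3G^4}{u}+\gamma RG^2,
\end{equation}
and the term in parentheses is non-negative by Kato's inequality.

\begin{proof}[Proof of Theorem \ref{t-q}(ii)]
Here $R=u>0$, so $u\Delta G\geq G^3$ where $G>0$. By Lemma \ref{l-liouville}, $G\equiv0$. Then $u$ is a positive constant, contrary to \eqref{equ}.
\end{proof}

\subsection{Higher dimensions}

Let $n\geq5$, so that $R=-u$, and set
$$
x=\frac Gu=|\nabla\phi^{-1}|,\qquad
\kappa_n^2=\max\left\{\frac1{8(n-1)},\,\frac{(n-4)^2}{24(n-1)(n+2)}\right\},\quad\kappa_n>0 .
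$$
Note that $P_n=2+\beta/(4\kappa_n^2)$.

\begin{lemma}\label{l-grad}
We have $x\leq1$ on $M^n$. If $q>2$, then $x\leq\kappa_n$.
\end{lemma}

\begin{proof}
Let $w=G-u$. Since $\Delta u\leq0$, on $\{w>0\}$ equation \eqref{kato} gives
$$
u\Delta w\geq u\Delta G\geq3G^3-u^2G\geq w^3 .
$$
By Lemma \ref{l-liouville}, $w\leq0$, which is the first claim.

Now let $q>2$, and suppose that $K=\sup x>\kappa_n$. For $0<\kappa<K$ put $w=G-\kappa u$. We work on the non-empty set $\{w>0\}$, where $\kappa<x\leq K\leq1$. In an orthonormal frame with $e_1=\nabla\phi/G$ we have $e_j(G)=\phi_{1j}$, and therefore
$$
|\nabla^2\phi|^2-|\nabla G|^2\geq\sum_{j\geq2}\phi_{jj}^2\geq\frac{(\phi_{11}-\Delta\phi)^2}{n-1}.
$$
Moreover $\phi_{11}=e_1(w)+2\kappa x\phi^3$, so that by \eqref{eqphi}
$$
\phi_{11}-\Delta\phi=e_1(w)+y\phi^3,\qquad y=x^2+2\kappa x+\frac\beta2\in(0,4).
$$
The square of this quantity is at least $y^2u^3-8\phi^3|\nabla w|$. Inserting this in \eqref{kato}, and using \eqref{equ} and $n\geq5$, we get
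$$
x\Delta w\geq F(x,\kappa)\,u^2-2\phi|\nabla w|,\qquad
F(x,\kappa)=\frac{y^2}{n-1}+3x^4-\gamma x^2+\beta\kappa x .
$$
On the diagonal, the polynomial $F$ factors as
$$
F(K,K)=\frac{3(n+2)}{n-1}\left(K^2-\frac1{8(n-1)}\right)\left(K^2-\frac{(n-4)^2}{24(n-1)(n+2)}\right)=:3\delta>0 .
$$
Choose $\kappa$ so close to $K$ that $K-\kappa\leq\delta\kappa$ and $F(\cdot,\kappa)\geq2\delta$ on $[\kappa,K]$. Since $w=(x-\kappa)u\leq\delta xu$,
$$
\frac x2\Delta w^2\geq2\delta wu^2-2w\phi|\nabla w|+x|\nabla w|^2\geq2\delta wu^2-\frac{w^2u}{x}\geq\delta wu^2 .
$$
As $x\leq1$ and $w\leq u$, it follows that $u^3\Delta w^2\geq2\delta(w^2)^3$. Lemma \ref{l-liouville}, applied to $w_+^2$ with $\rho=u^3/(2\delta)\in L^{q/3}(M^n)$, shows that $\{w>0\}$ is empty, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-q}(iii)]
By Lemma \ref{l-grad} the function $\phi^{-1}$ is $1$-Lipschitz, so $\phi^{-1}\leq3s$ on $B_{2s}$ for large $s$. Testing \eqref{equ} with $u^{q-2}\eta$ and using $|\nabla u|=2xu^{3/2}$, we find
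$$
\int\big(\beta-4(q-2)x^2\big)u^q\eta=\int u^{q-2}\pair{\nabla u,\nabla\eta}\leq\frac2s\int_{B_{2s}\setminus B_s}\frac{u^q}{\phi}\leq6\int_{M\setminus B_s}u^q ,
$$
and the last integral tends to $0$ as $s\to\infty$. Since $q\leq P_n$, Lemma \ref{l-grad} gives $\beta-4(q-2)x^2\geq0$. This function must therefore vanish identically, and so $x=|\nabla\phi^{-1}|$ is a positive constant. The vector field $-\nabla\phi^{-1}$ is then bounded, hence complete, and the positive function $\phi^{-1}$ decreases at a constant rate along its integral curves. This is impossible.
\end{proof}

\begin{rem}\label{r-q}
The exponent in \cite[Remarks 5.6 and 5.8]{CMM1} is $q^*=2+\beta/C$, where $C$ is the smaller root of $aA^2-bA+c$, with
$$
a=4(n-1)(n-3)^2,\qquad b=4(n-1)(n^2+2n-27),\qquad c=n^3-11n^2+55n-81 .
$$
These coefficients are positive, so $C\geq c/b$. The inequality $c/b\geq4\kappa_n^2$ reduces to
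$$
n(n^2-13n+51)\geq27,\qquad n^2(n^2-15n+153)\geq409n-378 .
$$
Both hold for $n\geq5$, because the two expressions in parentheses are at least $8$ and $96$, respectively. Hence $q^*\leq P_n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{besse} A. L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{cat} G. Catino, \emph{Critical metrics of the $L^2$-norm of the scalar curvature}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3981--3986.

\bibitem{CMM1} G. Catino, P. Mastrolia and D. D. Monticelli, \emph{Rigidity of critical metrics for quadratic curvature functionals}, J. Math. Pures Appl. \textbf{171} (2023), 102--121; arXiv:2110.02683.

\bibitem{CMM2} G. Catino, P. Mastrolia and D. D. Monticelli, \emph{Uniqueness of critical metrics for a quadratic curvature functional}, J. Math. Pures Appl. \textbf{211} (2026), 103883; arXiv:2303.08025.

\bibitem{CMM3} G. Catino, P. Mastrolia and D. D. Monticelli, \emph{Complete critical metrics for the quadratic scalar curvature functional: examples and rigidity}, arXiv:2611.16712 (2026).

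\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\bibitem{zhang} H. Zhang, \emph{Scalar-flatness for critical metrics of the $L^2$-scalar curvature functional in dimensions $5\le n\le9$}, arXiv:2606.28897 (2026).

\end{thebibliography}

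\end{document}
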